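\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Gram matrices and spectral measures]{The Empirical Eigenvalue Distribution of a Gram Matrix:
From Spectral Densities to Spectral Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
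\newcommand{\HS}{\mathrm{HS}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\gm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{abstract}
Consider the $N\times n$ matrix $Z_n=n^{-1/2}(X_{j_1j_2})$, where $X$ is a stationary Gaussian field on
$\ZZ^2$ with an arbitrary spectral measure $\nu$, and let $N/n\to c>0$. Denote by $\nu^\flat$ the largest
part of $\nu$ with absolutely continuous marginals.

We prove that the canonical (Dyson) equations describe the spectrum of $(Z_n+A_n)(Z_n+A_n)^*$ for every
deterministic sequence $A_n$ if and only if the $\nu^\flat$-mass of a typical disc of radius $r$ is
$o(r)$. A covariance of order $o(|k|^{-1/2})$ is sufficient, and one of order $O(|k|^{-1/2})$ is not.
Under this condition we identify the almost sure limiting eigenvalue distribution when $A_n$ is a
rectangular Toeplitz matrix, and for a class of matrices that are diagonal in the Fourier bases. For
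Toeplitz $A_n$, a limit still exists if $\nu$ also charges countably many curves. For a general $\nu$
there may be no limit.
\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{The model}
Let $(X_j,\ j\in\ZZ^2)$ be a centered stationary complex Gaussian field which is circular, that is,
$\EE X_jX_k=0$. Its covariance is the Fourier transform of a finite measure $\nu$ on $\TT^2$,
$\TT=\RR/\ZZ$, called the spectral measure:
\begin{equation}\label{cov}
\gamma(k)=\EE X_{j+k}\overline{X_j}=\int e^{-2\pi\ii(k_1x-k_2y)}\,\nu(dx,dy).
\end{equation}
Put $Z_n=n^{-1/2}(X_{j_1j_2};\ 0\le j_1<N,\ 0\le j_2<n)$ and let $A_n$ be deterministic. Hachem, Loubaton
and Najim \cite{HLN} proved that the empirical eigenvalue distribution of $(Z_n+A_n)(Z_n+A_n)^*$ converges
in probability when $\nu=|\Phi|^2dx\,dy$ and $\Phi$ has summable Fourier coefficients. Their matrix $A_n$
is either pseudo-diagonal in the Fourier bases, or square and Toeplitz with summable coefficients. In the
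present article $\nu$ is arbitrary.

\subsubsection*{The main results}
Let $\nu^\flat$ be the largest measure below $\nu$ whose two marginals are absolutely continuous, and let
$D(\theta,r)$ be the closed disc with center $\theta\in\TT^2$ and radius $r$. We call a finite measure
$\sigma$ \emph{spread} if
\[
r^{-1}\sigma(D(\theta,r))\xrightarrow[r\to0]{}0\quad\text{in $\sigma$-measure.}
\]
Measures with a density are spread, and so are many singular measures. We prove the following.
\begin{enumerate}
\item The canonical equations give a deterministic equivalent of the spectrum for all sequences $A_n$ if
and only if $\nu^\flat$ is spread (Theorem \ref{main}). As a consequence, the critical decay of the
covariance is $|k|^{-1/2}$ (Corollary \ref{decay}).
\item When $\nu^\flat$ is spread, the limiting distribution is given by a system of two equations driven
by $\nu^\flat$ (Theorem \ref{limit}). This contains the limit theorems of \cite{HLN}. The convergence is
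almost sure, and the Toeplitz matrix may be rectangular with square summable coefficients.
\item For Toeplitz $A_n$, a limit exists as soon as $\lim_{r\to0}r^{-1}\nu(D(\theta,r))$ exists in
$[0,\infty]$ for $\nu$-almost every $\theta$ (Theorem \ref{curves}). On the other hand, there is a field
for which the eigenvalue distribution of $Z_nZ_n^*$ does not converge (Theorem \ref{nolimit}).
\end{enumerate}

\subsubsection*{Motivations}
There are two. The first is a question of Chakrabarty, Hazra and Sarkar \cite{CHS}. For symmetrized
matrices they showed that, when $\nu$ has no singular continuous part, the limit exists and depends only on
the density of $\nu$. They left the role of the singular continuous part open. For Gram matrices we find
that this part may be invisible, may act as a density does, may produce a limit that the equations miss,
or may destroy convergence.

The second comes from antenna arrays, where $\nu$ describes how power is shared among pairs of departure
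and arrival directions. If the scatterers lie along a wall, one direction determines the other and $\nu$
is carried by a curve. It is then useful to know whether the usual equations can be trusted.

The proof has three main elements. The part $\nu-\nu^\flat$ is close to a perturbation of small rank. On
the remaining part, a large sieve inequality bounds the covariance matrix of $Z_n$ by the mass of small
squares. Conversely, the error of the canonical equations on the third moment is the trace of the cube of
a nonnegative matrix, so that it cannot vanish by cancellation.

\subsubsection*{About the literature}
Centered fields with summable covariance were studied by Boutet de Monvel, Khorunzhy and Vasilchuk
\cite{BKV}. The canonical equations go back to Girko \cite{Gir}, and local laws under decay of
correlations are proved in \cite{AEK,EKS}. Banna, Merlev\`ede and Peligrad \cite{BMP} reduced functions of
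i.i.d.\ fields to Gaussian fields (see \cite{BDM} for the location of the spectrum), and asked for the
limiting equation of Gram matrices without summability. With only a spectral density, the equation was
obtained in \cite{MP} for independent rows and in \cite{PP} for symmetric matrices.

Some singular spectral measures occur implicitly in the study of patterned matrices. Random Toeplitz and
Hankel matrices \cite{BDJ,BGS} correspond to the uniform measure on a line; see also \cite{FL} for
matrices with independent diagonals. Finally, Bandeira, Boedihardjo and van Handel \cite{BBH} proved that
a Gaussian matrix whose covariance matrix has small norm is close to its free model. The sufficiency half
of Theorem \ref{main} is obtained by reduction to their estimate. To our knowledge, the characterization
itself, the limiting system for singular $\nu$ and the results of Section \ref{sec:beyond} are new.

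\subsubsection*{Disclaimer}
The proofs are written for complex fields. Section \ref{sec:real} extends them to real fields, including
the non-Gaussian fields of \cite{BMP}. In Theorem \ref{curves} we only give a sufficient condition for
convergence, and we have no closed equation for the limit.

\section{Assumptions and useful results}

\subsection{Notations and assumptions}
\begin{assump}\label{A1}
The matrix $Z_n$ is built as above from a circular Gaussian field with spectral measure $\nu$. Moreover
$N\le n$ and $N/n\to c\in(0,1]$.
\end{assump}
The case $N\ge n$ follows by taking adjoints. We write $F^{B}$ for the empirical eigenvalue distribution
of $B$, $\|B\|$ for the spectral norm, $\|B\|_\HS$ for the Hilbert--Schmidt norm, and
$|B|_2=N^{-1/2}\|B\|_\HS$. For measures, $\|\cdot\|$ is the total variation norm. Constants $C$ do not
depend on $n$.

The marginals of $\nu$, and their densities if they exist, are denoted by $\nu_1,\nu_2$. If $\mathcal N$
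is a Lebesgue null set carrying the singular parts of $\nu_1$ and $\nu_2$, then $\nu^\flat$ is the
restriction of $\nu$ to $\mathcal N^c\times\mathcal N^c$. A measure has \emph{bounded marginals} if both
marginals have bounded densities. If $\nu=\nu^\flat$, its restrictions to
$\{\nu_1(x)\le K,\ \nu_2(y)\le K\}$ have bounded marginals and converge to $\nu$ in total variation. Note
also that a measure dominated by a spread measure is spread.

Let $e_d(x)=(e^{-2\pi\ii jx})_{0\le j<d}$. The Toeplitz matrix of a measure or a function $b$ is
$\cT_d(b)=\int e_de_d^*\,b(dx)$, and $\cT_d(1)=I$. By \eqref{cov}, $Z_n$ has the law of
$n^{-1/2}\int e_N(x)e_n(y)^*dW$, where $W$ is a circular white noise with intensity $\nu$. In particular
$\EE|Z_n|_2^2=\|\nu\|$ and
\begin{gather}
\EE Z_nZ_n^*=\cT_N(\nu_1),\qquad \EE Z_n^*Z_n=\tfrac Nn\cT_n(\nu_2),\label{marg}\\
\EE|\Tr B^*Z_n|^2=\frac1n\int|e_N(x)^*Be_n(y)|^2\,d\nu.\label{form}
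\end{gather}
The supremum of \eqref{form} over $\|B\|_\HS=1$ is the norm $\|\Cov Z_n\|$ of the covariance matrix of the
entries.

Fix an even function $\chi\in C_c^\infty(\RR)$ equal to $1$ on $[-1,1]$, with Fourier transform $\kappa$,
and set
\[
\kappa_n(t)=\sum_{m\in\ZZ}\chi(m/n)e^{2\pi\ii mt}=n\sum_{l\in\ZZ}\kappa(n(t+l)).
\]
This is an approximate identity on $\TT$. With $|t|$ the distance to $0$ in $\TT$,
\begin{equation}\label{kappa}
|\kappa_n(t)|\le Cn(1+n|t|)^{-4}.
\end{equation}

\subsection{A review of the canonical equations}
Let $Z$ be any centered circular Gaussian $N\times n$ matrix, and put $\cS(B)=\EE ZBZ^*$ and
$\tilde\cS(B)=\EE Z^*BZ$. For $z<0$, the canonical equations of $Z+A$ are
\begin{equation}\label{canon}
\begin{aligned}
T&=(-zP+AQ^{-1}A^*)^{-1},&\qquad P&=I+\cS(\tilde T),\\
\tilde T&=(-zQ+A^*P^{-1}A)^{-1},& Q&=I+\tilde\cS(T).
\end{aligned}
\end{equation}
Negative values of $z$ are enough, since a measure $\mu$ on $\RR_+$ is determined by its Stieltjes
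transform $\int(t-z)^{-1}\mu(dt)$ at the negative rationals. Dividing $Z$ and $A$ by $|z|^{1/2}$ preserves
all our hypotheses, so \emph{we take $z=-1$ in the proofs} unless otherwise stated.

In this subsection $K$ is an upper bound for $\|\EE ZZ^*\|$ and $\|\EE Z^*Z\|$. The first lemma is a
standard contraction argument in the spirit of Thompson's metric; compare \cite{HRS}.

\begin{lemma}\label{iter}
System \eqref{canon} has a unique positive definite solution. The iteration
$(P,Q)\mapsto(T,\tilde T)\mapsto(P,Q)$ started at $(I,I)$ converges to it in norm, at a geometric rate
which depends only on $K$.
\end{lemma}
\begin{proof}
The set $\{I\le P,Q\le(1+K)I\}$ is stable and contains every solution. For two pairs in this set, let
$\delta\in[0,K]$ be the least number such that $P\le(1+\delta)P'$, $P'\le(1+\delta)P$, and likewise for
$Q$. Then $T\le(1+\delta)T'$. Since $\tilde\cS(T')\le K I$,
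\[
I+\tilde\cS(T)\le\Big(1+\frac{K\delta}{1+K}\Big)\big(I+\tilde\cS(T')\big).
\]
The three other inequalities are obtained in the same way. So one step multiplies $\delta$ by at most
$K/(1+K)$, while $\|P-P'\|$ and $\|Q-Q'\|$ are at most $(1+K)\delta$.
\end{proof}

Write $Z=\sum_ag_aB_a$ with independent standard circular Gaussian variables $g_a$. The free model of $Z$
is $Z_\free=\sum_aB_a\otimes c_a$, where $(c_a)$ is a free circular family in a von Neumann algebra with
trace $\tau$. Set
\[
\cH(Y)=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad R(Y)=(I+\ii\cH(Y))^{-1},\qquad
s(Y)=\frac1N\Tr(I+YY^*)^{-1}.
\]
For free models, $\Tr$ stands for $\Tr\otimes\tau$. The diagonal blocks of $R(Y)$ are $(I+YY^*)^{-1}$ and
$(I+Y^*Y)^{-1}$. We use the following known facts.

\begin{prop}\label{known}
Let $M=(\mathrm{id}\otimes\tau)R(Z_\free+A)$.
\begin{enumerate}
\item \cite{HT,HRS} One has $M^{-1}=I+\ii\cH(A)+\EE\,\cH(Z)M\cH(Z)$.
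\item \cite[Theorem 2.8]{BBH} For a universal constant $C$ and every $A$,
$\|\EE R(Z+A)-M\|\le CK\|\Cov Z\|$.
\item \cite{NS,Buc} The moment $\Tr(Z_\free Z_\free^*)^k$ is the sum of the non-crossing terms in the Wick
expansion of $\EE\Tr(ZZ^*)^k$. Both are at most $n(2k-1)!!\,K^k$. This bound also holds for real
Gaussian $Z$.
\end{enumerate}
\end{prop}

By (1) and Schur's complement formula, the diagonal blocks of $M$ solve \eqref{canon}. Hence
$\frac1N\Tr T=s(Z_\free+A)$. For $Z=Z_n$ we write
\[
f_n(\nu,A)=\EE s(Z_n+A),\qquad f_n^\circ(\nu,A)=\tfrac1N\Tr T .
\]
The resolvent identity and the bound $\|R(Y)\|\le1$ give
\begin{equation}\label{pert}
|s(Y)-s(Y')|\le\sqrt2\,|Y-Y'|_2,\qquad |s(Y)-s(Y')|\le\frac4N\operatorname{rank}(Y-Y').
\end{equation}
These inequalities hold for free models too, the rank being the trace of the support projection. Adding
independent fields adds their spectral measures. Coupling two fields through $\nu\wedge\nu'$, we obtain
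\begin{equation}\label{tv}
|f_n(\nu,A)-f_n(\nu',A)|\le\sqrt{2\|\nu-\nu'\|},\quad\text{and the same for } f_n^\circ.
\end{equation}

\section{The range of validity of the canonical equations}

\begin{theo}[arbitrary spectral measure, arbitrary mean]\label{main}
Assume (\ref{A1}), and let $T_n(z)$ be given by \eqref{canon} for $Z_n+A_n$. The following are equivalent.
\begin{enumerate}
\item[(i)] The measure $\nu^\flat$ is spread.
\item[(ii)] For every deterministic sequence $(A_n)$ and every $z<0$, almost surely,
\begin{equation}\label{equiv}
\frac1N\Tr\big((Z_n+A_n)(Z_n+A_n)^*-zI\big)^{-1}-\frac1N\Tr T_n(z)\xrightarrow[n\to\infty]{}0 .
\end{equation}
\end{enumerate}
If $\nu^\flat$ has bounded marginals, they are also equivalent to:
\begin{enumerate}
\item[(iii)] For $A_n=0$ and every $z<0$, \eqref{equiv} holds almost surely.
\end{enumerate}
\end{theo}

No bound on $A_n$ is required.

\subsection{Proof of Theorem \ref{main}}
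We begin with three lemmas. The first two hold for every $\nu$.

\begin{lemma}\label{conc}
For every sequence $(A_n)$, $s(Z_n+A_n)-f_n(\nu,A_n)\to0$ almost surely.
\end{lemma}
\begin{proof}
Let $\Pi$ be the spectral projection of $\cT_N(\nu_1)$ on $[0,\sqrt n]$. This matrix has trace $N\|\nu\|$,
so $I-\Pi$ has rank $O(\sqrt n)$, and by \eqref{pert} we may replace $Z_n$ by $\Pi Z_n$. By \eqref{form},
\[
\EE|\Tr B^*\Pi Z_n|^2\le\int\|e_N(x)^*\Pi B\|^2d\nu=\Tr B^*\Pi\cT_N(\nu_1)\Pi B\le\sqrt n\,\|B\|_\HS^2 .
\]
Thus $s(\Pi Z_n+A_n)$ is a function of independent standard Gaussian variables with Lipschitz constant
$O(n^{-1/4})$. Gaussian concentration and the Borel--Cantelli lemma conclude.
\end{proof}

\begin{lemma}\label{sing}
We have $\sup_A|f_n(\nu,A)-f_n(\nu^\flat,A)|\to0$, and the same for $f_n^\circ$.
\end{lemma}
\begin{proof}
Write $\nu=\nu^\flat+\nu'+\nu''$, with $\nu'$ carried by $\mathcal N\times\TT$ and $\nu''$ by
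$\TT\times\mathcal N$. Accordingly $Z_n=Z^\flat+Z'+Z''$ with independent terms. Given $\epsilon>0$, choose
a finite union $O$ of open intervals, of total length less than $\epsilon$, with $\nu'_1(O^c)<\epsilon$.
Let $\Pi$ project on the span of the orthogonal vectors $e_N(l/N)$, $l/N\notin O$. For large $n$, the rank
of $I-\Pi$ is at most $\epsilon N$. For $x\in O$,
\[
\frac1N\|\Pi e_N(x)\|^2=\frac1{N^2}\sum_{l/N\notin O}|e_N(l/N)^*e_N(x)|^2
\le\frac1{4N\operatorname{dist}(x,O^c)^2}.
\]
By dominated convergence, $\limsup\EE|\Pi Z'|_2^2\le\epsilon$. By \eqref{pert}, removing $(I-\Pi)Z'$ and
then $\Pi Z'$ changes $f_n$ and $f_n^\circ$ by at most $4\epsilon+\sqrt{2\epsilon}+o(1)$. The matrix $Z''$
is removed in the same way, with a projection on the right.
\end{proof}

Let $\omega_n(\nu)=n\sup_U\nu(U)$, where $U$ runs over the squares of side $1/n$ parallel to the axes.
Part (a) below is a form of the classical large sieve inequality.

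\begin{lemma}\label{sieve}
(a) We have $\nu*(|\kappa_n|\otimes|\kappa_n|)\le Cn\,\omega_n(\nu)$. If $b$ is a trigonometric polynomial
of degree at most $n$ in each variable, then $\int|b|^2d\nu\le Cn\,\omega_n(\nu)\|b\|_{L^2}^2$. If the
marginals of $\nu$ are bounded by $K$, then
\begin{equation}\label{rate}
\sup_A|f_n(\nu,A)-f_n^\circ(\nu,A)|\le CK\omega_n(\nu).
\end{equation}
(b) If $\nu$ is spread, there are measures $\nu^{(n)}\le\nu$ with $\|\nu-\nu^{(n)}\|\to0$ and
$\omega_n(\nu^{(n)})\to0$.
\end{lemma}
\begin{proof}
(a) The first bound follows by summing \eqref{kappa} over a grid of mesh $1/n$. Since
$b=b*(\kappa_n\otimes\kappa_n)$, we have $|b|^2\le C|b|^2*(|\kappa_n|\otimes|\kappa_n|)$, which gives the
second one. Applied to \eqref{form}, it yields $\|\Cov Z_n\|\le C\omega_n(\nu)$. Then \eqref{rate} follows
from \eqref{marg} and Proposition \ref{known}(2).

(b) Restrict $\nu$ to $\{\theta:n\,\nu(D(\theta,2/n))\le\delta_n\}$, where $\delta_n\to0$ so slowly that
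the discarded mass tends to $0$. A square of side $1/n$ meeting this set at $\theta$ lies in
$D(\theta,2/n)$, so $\omega_n(\nu^{(n)})\le\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{conc}, (ii) means that
\begin{equation}\label{unif}
\sup_A|f_n(\nu,A)-f_n^\circ(\nu,A)|\to0,
\end{equation}
together with the analogous statement at each $z<0$. Similarly, (iii) is the same statement for $A=0$
only. By Lemma \ref{sing} we may assume that $\nu=\nu^\flat$.

Assume (i). By \eqref{tv} we may suppose that $\nu$ has bounded marginals, and then replace it by the
measure $\nu^{(n)}$ of Lemma \ref{sieve}(b). Now \eqref{rate} gives \eqref{unif}. Thus (i) implies (ii),
which obviously implies (iii).

Assume (ii) and fix $\epsilon\in(0,1)$. We prove (i) in three steps.

\emph{Step 1: compression.} Choose $L\ge1$ with $\int(\nu_1-L)_++\int(\nu_2-L)_+\le\epsilon/2$, and let
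$\ell=\lfloor\epsilon N/(4L)\rfloor$. Let $I-\Pi$ and $I-\tilde\Pi$ project on $\ell$ leading eigenvectors
of $\EE Z_nZ_n^*$ and $\EE Z_n^*Z_n$ respectively, and put $Z'=\Pi Z_n\tilde\Pi$. Both matrices have trace
$N\|\nu\|$, so
\begin{equation}\label{comp}
\|\Pi(\EE Z_nZ_n^*)\Pi\|,\ \|\tilde\Pi(\EE Z_n^*Z_n)\tilde\Pi\|\le K:=4L\|\nu\|/\epsilon .
\end{equation}
Moreover $\cT_d(\nu_i)\le LI+\cT_d((\nu_i-L)_+)$, whence
\[
\EE|Z_n-Z'|_2^2\le2L\ell/N+\epsilon/2\le\epsilon .
\]
Let $V$ be a partial isometry with $VV^*=I-\Pi$ and $V^*V=I-\tilde\Pi$, and let
$\Pi_0=\Pi\oplus\tilde\Pi$. The matrix $\cH(V)$ vanishes on the range of $\Pi_0$ and is invertible on its
kernel. For fixed $n$, Schur's formula gives $R(Z_n+tV)\to\Pi_0R(Z')\Pi_0$ as $t\to\infty$. Hence
$s(Z_n+tV)\to s(Z')-\ell/N$, and the same holds for the free model. So \eqref{unif} yields
\begin{equation}\label{compeq}
\EE s(Z')-s(Z'_\free)\xrightarrow[n\to\infty]{}0,
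\end{equation}
and likewise at every $z<0$. If the marginals are bounded and only (iii) is assumed, then \eqref{compeq}
holds with $\Pi=I$ and $\tilde\Pi=I$, and \eqref{comp} holds with $K$ a bound on the marginals. The rest of
the proof covers both cases.

\emph{Step 2: the third moment.} By \eqref{comp} and Proposition \ref{known}(3), $\EE F^{Z'Z'^*}$ and its
free counterpart have bounded fourth moments. By \eqref{compeq}, they have the same limit along any
subsequence where both converge. So the differences of their moments of order at most three tend to $0$.

For $\theta=(x,y)$ put
\[
u_\theta=\Pi e_N(x),\qquad v_\theta=n^{-1/2}\tilde\Pi e_n(y),\qquad w'_\theta=u_\theta\otimes v_\theta,
\qquad \Gamma=\int w'_\theta w_\theta'^*\,d\nu\ge0,
\]
so that $Z'=\int u_\theta v_\theta^*dW$. The Wick expansion of $\EE\Tr(Z'Z'^*)^3$ has six terms. Only the
pairing $\{1,4\},\{2,5\},\{3,6\}$ is crossing, and its value is
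\[
\iiint(u_a^*u_b)(v_a^*v_b)\,(u_b^*u_d)(v_b^*v_d)\,(u_d^*u_a)(v_d^*v_a)\,\nu(da)\nu(db)\nu(dd)=\Tr\Gamma^3 .
\]
Therefore $\Tr\Gamma^3=o(n)$. Since $\Tr\Gamma\le N\|\nu\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gamma2}
\iint|w_\theta'^*w'_{\theta'}|^2\,\nu(d\theta)\nu(d\theta')=\Tr\Gamma^2=o(n).
\end{equation}

\emph{Step 3: back to discs.} Let $w_\theta=n^{-1/2}e_N(x)\otimes e_n(y)$, of which $w'_\theta$ is the
image under the projection $\Pi\otimes\tilde\Pi$. We have
$\int\|w_\theta-w'_\theta\|^2d\nu=\EE\|Z_n-Z'\|_\HS^2\le\epsilon N$. So the set
$G=\{\theta:\|w_\theta-w'_\theta\|^2\le N/4\}$ satisfies $\nu(G^c)\le4\epsilon$. Partition $\TT^2$ into
squares $U$ of side $1/(10n)$. For $\theta,\theta'\in U\cap G$,
\[
|w_\theta'^*w'_{\theta'}|\ge|w_\theta^*w_{\theta'}|-\frac N4\ge N\cos^2\frac\pi{10}-\frac N4\ge\frac N2 .
\]
Hence $\sum_U\nu(U\cap G)^2=o(1/n)$ by \eqref{gamma2}. Write $D_\theta=D(\theta,1/n)$. Each square is
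within distance $1/n$ of a bounded number of squares, so
\begin{equation}\label{good}
\int_Gn\,\nu(D_\theta\cap G)\,\nu(d\theta)\to0 .
\end{equation}
A disc $D_{\theta'}$ is covered by nine squares of diameter less than $1/n$, and each of them is contained
in $D_\theta$ for each of its points $\theta$. Therefore
\[
\int\frac{\nu(D_\theta\setminus G)}{\nu(D_\theta)}\,\nu(d\theta)
=\int_{G^c}\int_{D_{\theta'}}\frac{\nu(d\theta)}{\nu(D_\theta)}\,\nu(d\theta')\le9\nu(G^c).
\]
So, outside a set of measure at most $19\nu(G^c)\le76\epsilon$, we have $\theta\in G$ and
$\nu(D_\theta)\le2\nu(D_\theta\cap G)$. With \eqref{good}, this gives
$\limsup_n\nu\{\theta:n\nu(D_\theta)>\delta\}\le76\epsilon$ for every $\delta>0$. As $\epsilon$ is
arbitrary and $\nu(D(\theta,r))$ is monotone in $r$, the measure $\nu$ is spread.
\end{proof}

\subsection{The critical decay of the covariance}
\begin{coro}\label{decay}
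If $\sum_{|k|\le m}|\gamma(k)|^2=o(m)$, in particular if $\gamma(k)=o(|k|^{-1/2})$, then \eqref{equiv}
holds for every $(A_n)$. There is a field with $\gamma(k)=O(|k|^{-1/2})$ for which \eqref{equiv} fails
with $A_n=0$, for some $z<0$.
\end{coro}
\begin{proof}
The Fej\'er kernel of order $m$ on $\TT^2$ is nonnegative, and at least $m^2/C$ on $D(0,1/(2m))$.
Integrating its value at $\theta-\theta'$ against $\nu\otimes\nu$, we get
\[
\int\nu\big(D(\theta,1/(2m))\big)\,\nu(d\theta)\le Cm^{-2}\sum_{|k|\le2m}|\gamma(k)|^2=o(1/m).
\]
So $\nu$ is spread, and so is $\nu^\flat$. For the second claim, take a closed arc of a circle with no
horizontal or vertical tangent. Let $\nu$ be arc length multiplied by a smooth nonzero weight supported
inside this arc. By van der Corput's lemma, $\gamma(k)=O(|k|^{-1/2})$. The marginals are bounded and $\nu$
is not spread, so (iii) fails.
\end{proof}

\section{The limiting distribution in the spread case}
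Let $F_d=d^{-1/2}(e^{2\pi\ii j_1j_2/d})_{0\le j_1,j_2<d}$ be the Fourier matrix. We consider two kinds of
matrices $A_n$. To each we attach a probability measure $H(dx,dy,d\lambda)$ on $\TT^2\times\RR_+$ and a
function $\rho$ on $\TT$.

\begin{assump}\label{A2}
$A_n=(a(j_1-j_2))$ is an $N\times n$ Toeplitz matrix with $a\in\ell^2(\ZZ)$ and symbol
$\psi(t)=\sum_ja(j)e^{2\pi\ii jt}$. Here $H$ is the law of $(u,u,|\psi(u)|^2)$ with $u$ uniform on
$[0,1]$, and $\rho=1-c$.
\end{assump}

\begin{assump}\label{A3}
$\Lambda_n=F_NA_nF_n^*$ vanishes off its diagonal, and
$\frac1N\sum_{l<N}\delta_{(l/N,|\Lambda^n_{ll}|^2)}$ converges weakly to the law of a pair $(u,\lambda)$.
Moreover, either $\nu^\flat$ has a density or $\lambda$ is a measurable function of $u$. Here $H$ is the
law of $(u,cu,\lambda)$, and $\rho=\mathbf 1_{[c,1]}$.
\end{assump}

In both cases the first marginal of $H$ is $dx$, and its second marginal $H_2$ satisfies
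$cH_2(dy)+\rho(y)dy=dy$. Define positive operators $S,\tilde S:L^\infty(\TT)\to L^1(\TT)$ by
\[
\int g\,(Sh)\,dx=\int(\tilde Sg)\,h\,dy=\int g(x)h(y)\,\nu^\flat(dx,dy).
\]

\begin{theo}[spread spectral measure, centered and non-centered cases]\label{limit}
Assume (\ref{A1}), and either (\ref{A2}) or (\ref{A3}). For each $z<0$ there is a unique pair of
nonnegative functions $\pi_z,\tilde\pi_z\in L^\infty(\TT)$ such that, with $p=1+S\tilde\pi_z$ and
$q=1+c\tilde S\pi_z$,
\begin{align}
\int g\,\pi_z\,dx&=\int\frac{g(x)}{-zp(x)+\lambda/q(y)}\,dH,\label{eq1}\\
\int g\,\tilde\pi_z\,dy&=c\int\frac{g(y)}{-zq(y)+\lambda/p(x)}\,dH+\int\frac{g(y)\rho(y)}{-zq(y)}\,dy
\label{eq2}
\end{align}
for all $g\in C(\TT)$. If $\nu^\flat$ is spread, then almost surely $F^{(Z_n+A_n)(Z_n+A_n)^*}$ converges
weakly to the probability measure $\mu$ with Stieltjes transform $\int\pi_z\,dx$, and
$F^{(Z_n+A_n)^*(Z_n+A_n)}$ converges to $c\mu+(1-c)\delta_0$.
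\end{theo}

\begin{rem}
For $\nu=|\Phi|^2dx\,dy$ we recover Theorems 3.1, 4.1 and 4.2 of \cite{HLN}. (In the preprint version of
\cite{HLN}, the integral over $[c,1]$ carries a factor $1-c$. The case $\nu=0$, $A_n=0$ shows that it
should be omitted.)
\end{rem}

\begin{rem}
For $A_n=0$ the system reads $-z\pi_z(1+S\tilde\pi_z)=-z\tilde\pi_z(1+c\tilde S\pi_z)=1$. Every spread
measure with Lebesgue marginals thus gives the Mar\v cenko--Pastur law. An example is the law of
$(u,u+t)$, where $u$ is uniform and $t$ is independent with the Cantor distribution. On the other hand, a
product of two Cantor measures has $\nu^\flat=0$ and gives $\delta_0$. Both spectral measures are singular
continuous.
\end{rem}

\subsection{Proof of Theorem \ref{limit}}
We take $z=-1$ and drop the index $z$. Every solution satisfies $0\le\pi,\tilde\pi\le1$.

\begin{lemma}\label{stab}
System \eqref{eq1}--\eqref{eq2} has a unique solution. If $\nu$ and $\nu'$ have absolutely continuous
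marginals, the corresponding solutions satisfy
\begin{equation}\label{stabeq}
c\|\pi-\pi'\|_{L^1}+\|\tilde\pi-\tilde\pi'\|_{L^1}\le2c\|\nu-\nu'\|.
\end{equation}
\end{lemma}
\begin{proof}
We first prove \eqref{stabeq} for any two solutions, which gives uniqueness. For a quantity $h$ attached
to a solution, write $\Delta h=|h-h'|$ and $\gm h=\sqrt{hh'}$. Put $w=p(x)q(y)+\lambda$, $\alpha=q/w$ and
$\beta=p/w$. Then
\[
\alpha-\alpha'=\frac{\lambda(q-q')-qq'(p-p')}{ww'},
\]
and symmetrically for $\beta$. Since $\gm p\gm q+\lambda\le\gm w$, it follows that
\[
\gm p\Delta\alpha+\gm q\Delta\beta
\le\frac{\gm p\gm q+\lambda}{\gm w}\big(\gm\alpha\Delta p+\gm\beta\Delta q\big)
\le\gm\alpha\Delta p+\gm\beta\Delta q .
\]
We also have $\gm q\Delta(1/q)=\gm{1/q}\Delta q$. Integrate these two relations against $cH$ and
$\rho\,dy$ respectively, and add. By \eqref{eq1}--\eqref{eq2}, $\pi$ is a conditional average of $\alpha$
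given $x$, and $\tilde\pi$ is a conditional average of $\beta$ and $1/q$ given $y$. The triangle
inequality on the left and the Cauchy--Schwarz inequality on the right give
\begin{equation}\label{dual}
c\int\gm p\Delta\pi+\int\gm q\Delta\tilde\pi\le c\int\gm\pi\Delta p+\int\gm{\tilde\pi}\Delta q .
\end{equation}
All terms are finite because $p,q,p',q'\in L^1$. Let $S_0,\tilde S_0$ be the operators of $\nu\wedge\nu'$.
By the Cauchy--Schwarz inequality, $1+c\tilde S_0\gm\pi\le\gm q$. Hence
\[
c\int\gm\pi\Delta p\le c\int\gm\pi\,S_0\Delta\tilde\pi+c\|\nu-\nu'\|
\le\int(\gm q-1)\Delta\tilde\pi+c\|\nu-\nu'\| .
\]
In the same way, $\int\gm{\tilde\pi}\Delta q\le c\int(\gm p-1)\Delta\pi+c\|\nu-\nu'\|$. Substituting in
\eqref{dual} proves \eqref{stabeq}.

If the marginals are bounded by $K$, the proof of Lemma \ref{iter} applies to functions $1\le p,q\le1+K$.
So the iteration started at $p=q=1$ converges in $L^\infty$ to a solution. In general, approximate
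$\nu^\flat$ in total variation by measures with bounded marginals. By \eqref{stabeq} the solutions
converge in $L^1$, and so do the functions $p$ and $q$. The limit is a solution by bounded convergence.
\end{proof}

\begin{lemma}\label{szego}
Assume (\ref{A2}) or (\ref{A3}). Whether or not $\nu^\flat$ is spread, $f_n^\circ(\nu,A_n)\to\int\pi\,dx$.
\end{lemma}
\begin{proof}
By Lemma \ref{sing}, \eqref{tv} and \eqref{stabeq}, we may assume that $\nu$ has marginals bounded by $K$.
Then $S$ and $\tilde S$ are bounded on $L^2$. If $\nu$ has a density, we may also assume that it is
bounded, and $S,\tilde S$ are then compact.

For a $d\times d$ matrix $B$, put $\widehat B(x)=d^{-1}e_d(x)^*Be_d(x)$. We have
\[
\int\widehat B\,b\,dx=\frac1d\Tr B\cT_d(b),\qquad \|\cT_d(b)\|_\HS\le\sqrt d\,\|b\|_{L^2},
\]
and therefore $\|\widehat B\|_{L^2}\le d^{-1/2}\|B\|_\HS$. Moreover
\[
\cS(B)=\cT_N(S\widehat B),\qquad\tilde\cS(B)=\tfrac Nn\cT_n(\tilde S\widehat B).
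\]
So all iterates $P,Q$ in Lemma \ref{iter} are Toeplitz matrices. The matrix iteration and the scalar one
converge at a rate independent of $n$, and $\frac1N\Tr T=\int\widehat T$. By induction on the number of
steps, it is enough to prove the following claim.

\emph{Let $1\le p_n,q_n\le1+K$ converge in $L^2$ to some $p,q$. Let $T,\tilde T$ be computed from
$P=\cT_N(p_n)$ and $Q=\cT_n(q_n)$, and let $\pi,\tilde\pi$ be computed from $p,q$ by
\eqref{eq1}--\eqref{eq2}. Then $(\widehat T,\widehat{\tilde T})\to(\pi,\tilde\pi)$ weakly in $L^2$, and
$(\tilde S\widehat T,S\widehat{\tilde T})\to(\tilde S\pi,S\tilde\pi)$ in $L^2$.}

The matrices $T,\tilde T$ are the diagonal blocks of the inverse of
$\left(\begin{smallmatrix}P&A_n\\-A_n^*&Q\end{smallmatrix}\right)$, and this inverse has norm at most $1$
when $P,Q\ge I$. So we may change $P,Q,A_n$ by $o(1)$ in $|\cdot|_2$, provided that $P,Q\ge I$ still
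holds. As in \cite{HLN}, we pass to circulant matrices. Let $b_{d,l}$ be the mean of $b$ over
$[l/d,(l+1)/d)$ and $\cC_d(b)=F_d^*\operatorname{diag}(b_{d,l})F_d$. For $b\in L^2$, the matrices
\[
\cT_N(b)-\cC_N(b),\qquad\cT_n(b)-\cC_n(b),\qquad\cT_n(b)-\cC_N(b)\oplus\cC_{n-N}(b)
\]
tend to $0$ in $|\cdot|_2$. Indeed, this is clear for trigonometric polynomials, and each norm is at most
$C\|b\|_{L^2}$.

Under (\ref{A2}), replace $P$, $Q$ and $A_n$ by $\cC_N(p)$, $\cC_N(q)\oplus\cC_{n-N}(q)$ and
$[\,\cC_N(\psi)\ \ 0\,]$. Circulant matrices of the same size are simultaneously diagonal. So, up to
$o(1)$ in $|\cdot|_2$,
\[
T=\cT_N(\pi),\qquad\tilde T=\cT_N(\beta)\oplus\cT_{n-N}(1/q),\qquad\text{where }\beta=\frac{p}{pq+|\psi|^2}.
\]
Since $\widehat{\cT_d(b)}$ is the Fej\'er mean of $b$, we get $\widehat T\to\pi$ and
$\widehat{\tilde T}\to c\beta+(1-c)/q=\tilde\pi$ in $L^2$. The claim follows.

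Under (\ref{A3}), replace $P$ and $Q$ by $\cC_N(p)$ and $\cC_n(q)$, and let
$\lambda_l=|\Lambda^n_{ll}|^2$. Then $T$ and $\tilde T$ are circulant. The eigenvalues of $T$ are
$(p_{N,l}+\lambda_l/q_{n,l})^{-1}$. Those of $\tilde T$ are $(q_{n,l}+\lambda_l/p_{N,l})^{-1}$ for $l<N$,
and $1/q_{n,l}$ for $l\ge N$. These expressions are Lipschitz in $p_{N,l},q_{n,l}\ge1$, uniformly in
$\lambda_l$. Approximating $p$ and $q$ by continuous functions, we find for continuous $g$ that
\[
\frac1N\Tr T\cC_N(g)\to\int g\pi,\qquad\frac1n\Tr\tilde T\cC_n(g)\to\int g\tilde\pi .
\]
This is the weak convergence, and the claim follows if $S,\tilde S$ are compact. If instead $\lambda$ is a
function of $u$, Lusin's theorem shows that $u\mapsto\lambda_{\lfloor Nu\rfloor}$ converges in measure to
this function. Then $T=\cT_N(\pi)$ and $\tilde T=\cT_n(\tilde\pi)$ up to $o(1)$ in $|\cdot|_2$, and we
conclude as under (\ref{A2}).
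\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{main} and Lemmas \ref{stab} and \ref{szego}, the Stieltjes transform of
$F_{(n)}=F^{(Z_n+A_n)(Z_n+A_n)^*}$ converges to $\int\pi_z\,dx$, almost surely and in mean, for each
$z<0$. The sequence $F^{A_nA_n^*}$ is tight and $\EE|Z_n|_2^2=\|\nu\|$. By Weyl's inequalities for
singular values, $\EE F_{(n)}$ is tight. So $\int\pi_z\,dx$ is the transform of a probability measure
$\mu$. Using rational $z$, we see that almost surely every vague limit point of $F_{(n)}$ equals $\mu$.
The last assertion holds because the two Gram matrices have the same nonzero eigenvalues.
\end{proof}

\section{The limiting distribution beyond the spread case}\label{sec:beyond}

\begin{assump}\label{A4}
$\nu^\flat$ is the sum of a spread measure and of a measure carried by countably many $C^1$ curves.
\end{assump}

\begin{theo}[spectral measures charging curves]\label{curves}
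Under (\ref{A1}), (\ref{A2}) and (\ref{A4}), $F^{(Z_n+A_n)(Z_n+A_n)^*}$ converges almost surely to a
non-random probability measure. Assumption (\ref{A4}) holds whenever $\lim_{r\to0}r^{-1}\nu(D(\theta,r))$
exists in $[0,\infty]$ for $\nu$-almost every $\theta$.
\end{theo}

If $A_n=0$ and $\nu^\flat$ has bounded marginals but is not spread, this limit differs from the one
predicted by \eqref{eq1}--\eqref{eq2}, by Theorem \ref{main} and Lemma \ref{szego}. The next result shows
that some assumption on $\nu$ is needed.

\begin{theo}[a field without a limit]\label{nolimit}
There is a stationary Gaussian field, each row and each column of which is an i.i.d.\ sequence, such that
$F^{Z_nZ_n^*}$ almost surely does not converge.
\end{theo}

\subsection{Proof of Theorem \ref{curves}}
We use the method of moments. The spectral measure will be reduced to a finite sum of measures of the
following two types.
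\begin{itemize}
\item[(S)] A sequence $\sigma^{(n)}\le\sigma$, where $\sigma$ has bounded marginals,
$\|\sigma-\sigma^{(n)}\|\to0$ and $\omega_n(\sigma^{(n)})\to0$.
\item[(G)] The image of $w(x)dx$ under $x\mapsto(x,\phi(x))$, where $w\ge0$ is continuous and $\phi$ is a
$C^1$ diffeomorphism of $\TT$.
\end{itemize}
A sequence of functions on $\TT$ is said to \emph{converge boundedly} if it is uniformly bounded and
converges in $L^1$.

\begin{lemma}\label{graph}
Let $(\cV,\cE)$ be a finite connected multigraph, loops allowed, with a root $o$. Let each edge $e$, with
endpoints $e^-$ and $e^+$, carry two real numbers $\xi_e^\pm$ and a measure $\nu_e$ of type (S) or (G). Put
$L_{e,n}=\nu_e*(\kappa_n\otimes\kappa_n)$. Let each vertex $v$ carry a boundedly convergent sequence
$g_{v,n}$. Then
\[
J_n(t_o)=n^{|\cV|-|\cE|-1}\int\prod_{e}L_{e,n}\Big(t_{e^-}+\frac{\xi_e^-}n,\,t_{e^+}+\frac{\xi_e^+}n\Big)
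\prod_vg_{v,n}(t_v)\prod_{v\ne o}dt_v
\]
converges boundedly, and $\|J_n\|_\infty\le C\prod_v\|g_{v,n}\|_\infty$ with $C$ independent of $\xi$.
\end{lemma}
\begin{proof}
The marginals of $\nu_e$ are bounded, so \eqref{kappa} gives
\[
\sup_t\int|L_{e,n}(t,t')|\,dt'\le C,\qquad\sup_{t'}\int|L_{e,n}(t,t')|\,dt\le C,\qquad|L_{e,n}|\le Cn .
\]
Choose a spanning tree. Use the third bound on the $|\cE|-|\cV|+1$ other edges, and integrate from the
leaves. This gives the bound on $\|J_n\|_\infty$. Rooting the tree at any vertex $v_0$, it also gives
\begin{equation}\label{multi}
\|J_n\|_{L^1}\le C\|g_{v_0,n}\|_{L^1}\prod_{v\ne v_0}\|g_{v,n}\|_\infty .
\end{equation}
We prove convergence by induction on the number of edges of type (S).

\emph{Suppose that all edges are of type (G).} By \eqref{multi} and multilinearity, we may assume that the
$g_{v,n}=g_v$ are continuous and independent of $n$. For a measure of type (G),
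\[
L_n(t,t')=\int\kappa_n(t-x)\kappa_n(t'-\phi(x))w(x)\,dx .
\]
As $\phi$ is bi-Lipschitz, \eqref{kappa} yields
\begin{equation}\label{dom}
n^{-1}|L_n(t,t')|\le C(1+n|t'-\phi(t)|)^{-2}\le C'(1+n|t-\phi^{-1}(t')|)^{-2}.
\end{equation}
If $t_n=t+a/n+o(1/n)$ and $t_n'=t'+b/n+o(1/n)$, then
\begin{equation}\label{point}
n^{-1}L_n(t_n,t_n')\to\mathbf 1_{\{t'=\phi(t)\}}\,w(t)\int_\RR\kappa(a-r)\kappa(b-\phi'(t)r)\,dr .
\end{equation}
This follows from \eqref{dom} if $t'\ne\phi(t)$, and from the substitution $x=t+r/n$ otherwise.

For $v\ne o$, let $v'$ be its parent in the tree and $e$ the tree edge between them. Substitute
$t_v=\phi_e^{\pm1}(t_{v'})+u_v/n$ with $|u_v|\le n/2$, the sign being given by the orientation of $e$.
Then $J_n(t_o)$ is the integral over $(u_v)$ of $\prod_e(n^{-1}L_{e,n})\prod_vg_v$. For fixed $t_o$ and
$(u_v)$, each $t_v$ has the form $t_v^0+a_v/n+o(1/n)$. So the integrand converges by \eqref{point}. By
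\eqref{dom} it is at most $C_\xi\prod_{v\ne o}(1+|u_v|)^{-2}$. Hence $J_n$ converges pointwise, and thus
boundedly.

\emph{Suppose that $e$ is an edge of type (S).} If removing $e$ leaves the graph connected, choose a
spanning tree avoiding $e$. By Lemma \ref{sieve}(a), $\|L_{e,n}\|_\infty=o(n)$, so $\|J_n\|_\infty\to0$.

Otherwise, removing $e$ leaves two components, and the exponent $|\cV|-|\cE|-1$ is the sum of their
exponents. By symmetry assume that $e^-$ lies in the component of $o$. By induction, the other component,
rooted at $e^+$, gives a boundedly convergent sequence $J_n'$. The function
\[
t\mapsto\int L_{e,n}(t+\xi_e^-/n,\,t'+\xi_e^+/n)\,J_n'(t')\,dt'
\]
is obtained from $J_n'$ by two translations of size $O(1/n)$, two convolutions with $\kappa_n$, and the
operator $S^{(n)}$ attached to $\sigma^{(n)}$. Each of these operations preserves bounded convergence. For
the last one, note that the operator $S$ of $\sigma$ is bounded on $L^1$ and on $L^\infty$, and that
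$\|(S-S^{(n)})h\|_{L^1}\le\|h\|_\infty\|\sigma-\sigma^{(n)}\|$. We absorb this function into $g_{e^-,n}$
and apply the induction hypothesis to the component of $o$.
\end{proof}

\begin{lemma}\label{moments}
Suppose that the spectral measure of $Z_n$ is a finite sum of measures of types (S) and (G), and that
$\psi$ is a trigonometric polynomial. Let $\eta_1\in C_c^\infty((0,c))$ and $\eta_2\in C_c^\infty((0,1))$
take values in $[0,1]$, and let $Y_n$ have entries $\eta_1(j_1/n)\eta_2(j_2/n)(Z_n+A_n)_{j_1j_2}$. Then
$\EE F^{Y_nY_n^*}$ converges weakly.
\end{lemma}
\begin{proof}
By Proposition \ref{known}(3) and $\|A_n\|\le\|\psi\|_\infty$, the moment of order $k$ is at most
$(Ck)^k$. By Carleman's criterion it is enough to prove that $\frac1n\EE\Tr(Y_nY_n^*)^k$ converges.

Expand the trace over indices $i_1,\dots,i_{2k}$, with $i_{2k+1}=i_1$, the factor number $h$ having indices
$(i_h,i_{h+1})$. The index $i_h$ has weight $\eta_h^2(i_h/n)$, where $\eta_h$ is $\eta_1$ or $\eta_2$
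according to the parity of $h$. For large $n$ we may therefore sum over all of $\ZZ^{2k}$. By Wick's
formula we obtain a finite sum of terms. Each term is specified by an involution $\iota$ of
$\{1,\dots,2k\}$, whose fixed points are the factors $A_n$ or $A_n^*$, and by a measure $\nu_e$ of type (S)
or (G) for each pair $e=(h,\iota(h))$, where $h$ is odd and $\iota(h)$ is even.

Put $m_h=i_h-i_{\iota(h)+1}$, and let hats now denote Fourier coefficients. By \eqref{cov}, a pair
contributes $n^{-1}\hat\nu_e(m_h,m_{\iota(h)})$. A fixed point contributes $\hat\psi_h(m_h)$, where
$\psi_h$ is $\psi$ or $\bar\psi$. Let $\cV$ be the set of cycles of the permutation $h\mapsto\iota(h)+1$,
and let $v(h)$ be the cycle of $h$. View each pair as an edge from $v(h)$ to $v(\iota(h))$. The resulting
graph $(\cV,\cE)$ is connected, because $v(h+1)=v(\iota(h))$.

The $m_h$ have zero sum on each cycle $v$, and are otherwise free. Given the $m_h$, the indices of $v$ are
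$i_h=j+\ell_h(m)$, where $j$ is one of them and the $\ell_h$ are linear forms. Set
\[
\Omega_n(r)=\prod_h\chi(r_h)\prod_{v\in\cV}\Big(\frac1n\sum_{j\in\ZZ}\prod_{h\in v}
\eta_h^2\big(j/n+\ell_h(r)\big)\Big),\qquad r\in\RR^{2k}.
\]
The Riemann sums converge uniformly together with all their derivatives. Hence
$\Omega_n(r)=\int\hat\Omega_n(\xi)e^{2\pi\ii\xi\cdot r}d\xi$, where $\hat\Omega_n$ converges in
$L^1(\RR^{2k})$. Since $|m_h|\le n$ whenever the weights are nonzero, our term equals
\[
n^{|\cV|-|\cE|-1}\sum_m\Omega_n(m/n)\prod_h\chi(m_h/n)\prod_e\hat\nu_e(m_h,m_{\iota(h)})
\prod_{h=\iota(h)}\hat\psi_h(m_h),
\]
where $m$ has zero sum on each cycle. The indicator of this constraint is
$\int_{\TT^\cV}\prod_he^{2\pi\ii m_ht_{v(h)}}dt$. Inserting it and summing over $m\in\ZZ^{2k}$, we find
that for large $n$ the term equals
\[
\int_{\RR^{2k}}\hat\Omega_n(\xi)\int_\TT J_n(t_o)\,dt_o\,d\xi .
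\]
Here $J_n$ is the function of Lemma \ref{graph}, with $(\xi_e^-,\xi_e^+)=(\xi_h,\xi_{\iota(h)})$ and
$g_{v,n}(t)=\prod_{h\in v,\,h=\iota(h)}\psi_h(t+\xi_h/n)$. The inner integral is bounded uniformly in $n$
and $\xi$, and converges for each $\xi$. So the term converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
By Lemma \ref{conc} and the tightness argument used for Theorem \ref{limit}, it is enough to show that
$f_n(\nu,A_n)$ converges. By Lemma \ref{sing} we may assume that $\nu=\nu^\flat$.

Let $(x(t),y(t))$ be a $C^1$ curve. By Sard's lemma, the images of $\{x'=0\}$ under $x$ and of $\{y'=0\}$
under $y$ are Lebesgue null. So the corresponding points of the curve are $\nu$-null. The rest of the curve
is a countable union of short arcs, each contained in the graph of a $C^1$ diffeomorphism of $\TT$. A
measure below $\nu$ carried by such a graph is the image of $w\,dx$ with $w\in L^1$. Therefore the part of
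$\nu$ carried by curves is a limit in total variation of finite sums of measures of type (G). After
truncation of its marginals, the spread part is approximated by a sequence of type (S), by Lemma
\ref{sieve}(b).

Replacing $\psi$ by a trigonometric polynomial $\psi'$ changes $A_n$ by at most $\|\psi-\psi'\|_{L^2}$ in
$|\cdot|_2$. The rows and columns of $Z_n+A_n$ have bounded mean square norms. So
$\limsup\EE|Z_n+A_n-Y_n|_2^2$ is small when $\eta_1,\eta_2$ equal $1$ except near the ends of their
intervals. By \eqref{pert}, \eqref{tv} and Lemma \ref{moments}, for every $\epsilon>0$ the sequence
$f_n(\nu,A_n)$ is eventually within $\epsilon$ of a convergent sequence. Hence it converges.

Finally, suppose that $\Theta(\theta)=\lim_{r\to0}r^{-1}\nu(D(\theta,r))$ exists $\nu$-almost everywhere.
By the Lebesgue--Besicovitch density theorem, the restriction of $\nu$ to a Borel set has the same limit
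$\Theta$ at almost every point of that set. Since the first marginal of $\nu^\flat$ has a density,
$\Theta<\infty$ holds $\nu^\flat$-almost everywhere. The restriction of $\nu^\flat$ to $\{\Theta=0\}$ is
spread. By Preiss' theorem \cite{Pre}, a finite measure for which this limit exists and is positive and
finite almost everywhere is carried by countably many $C^1$ curves. This applies to the restriction of
$\nu^\flat$ to $\{\Theta>0\}$, and (\ref{A4}) follows.
\end{proof}

\subsection{Proof of Theorem \ref{nolimit}}
Let $u$ be uniform on $[0,1]$. Obtain $u'$ from $u$ by reversing the order of the binary digits inside each
block $\{j^2+1,\dots,(j+1)^2\}$, $j\ge0$. Let $\nu$ be the law of $(u,u')$. Its marginals are uniform, so
each row and each column of the field is i.i.d. Moreover, for $A_n=0$ the solution of \eqref{canon} is
scalar, and $\frac1N\Tr T_n(z)$ converges to the Stieltjes transform of the Mar\v cenko--Pastur law.

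The first $j^2+j$ digits of $u$ and of $u'$ involve $j^2+2j$ distinct digits of $u$. So
$\omega_n(\nu)\le4\cdot2^{-j}$ for $n=2^{j^2+j}$. By \eqref{rate} and Lemma \ref{conc}, $F^{Z_nZ_n^*}$
converges almost surely to the Mar\v cenko--Pastur law along this subsequence.

On the other hand, the first $j^2$ digits of $u$ determine those of $u'$. So almost every $\theta$ lies in
a dyadic square of side $2^{-j^2}$ and mass $2^{-j^2}$, and $\nu$ is not spread. By Theorem \ref{main},
(iii) fails for some $z<0$. By Lemma \ref{conc} it fails with probability one. Hence, almost surely, the
whole sequence does not converge. \qed

\section{Remarks on the real case}\label{sec:real}
Equations \eqref{canon} and \eqref{eq1}--\eqref{eq2} depend on the field only through $\nu$, and we keep
them unchanged.

\begin{theo}\label{real}
Theorems \ref{main}, \ref{limit} and \ref{curves} remain true for the real field $X=G+\zeta$. Here $G$ is
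any real centered stationary Gaussian field, and $\zeta_j=g(\varepsilon_{j+k},\,k\in\ZZ^2)$ is a real,
centered, square integrable function of an i.i.d.\ field $\varepsilon$ independent of $G$.
\end{theo}

\begin{proof}
\emph{The case $\zeta=0$.} The measure $\nu$ is invariant under $\theta\mapsto-\theta$, and all its
approximations above can be chosen invariant. The proofs of \eqref{tv} and of Lemmas \ref{conc} and
\ref{sing} are unchanged. Three points need an argument.

(a) \emph{Inequality \eqref{rate}.} Interpolate between the real matrix and an independent circular matrix
with the same spectral measure. The second derivative of $s$ in a direction $Z$ is a sum of four terms. The
two terms containing both $Z$ and $Z^*$ have the same mean in both models. The other two are, up to
conjugation, of the form $\frac2N\Tr R_1ZR_2Z$, with $n\times N$ matrices $R_1,R_2$ of norm at most $1$.
Their mean in $Z$ vanishes in the circular model. In the real model,
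\[
|\EE\Tr R_1ZR_2Z|=\frac1n\Big|\int\big(e_n(y)^\T R_1e_N(x)\big)\big(e_n(y)^*R_2\overline{e_N(x)}\big)\,d\nu\Big|
\le CN\omega_n(\nu)
\]
by Lemma \ref{sieve}(a). By the Gaussian interpolation formula, the two values of $f_n$ differ by at most
$C\omega_n(\nu)$. So \eqref{rate} holds with $1+K$ in place of $K$.

(b) \emph{Step 2 in the proof of Theorem \ref{main}.} Take $\Pi,\tilde\Pi$ real, and write
$Z'=\sum_ag_aB_a$ with real matrices $B_a$ and independent real standard Gaussian variables $g_a$. Identify
$u\otimes v$ with $uv^\T$. Then $\Gamma$ is the operator $B\mapsto\EE Z'B^\T Z'$, and $0\le\Gamma\le K$ by
\eqref{comp} and the computation in Lemma \ref{conc}. The only crossing term in $\EE\Tr(Z'Z'^\T)^2$ is
$\sum_b\Tr B_b^\T\Gamma(B_b)$, which is therefore $o(n)$. It follows that
$\sum_b\|\Gamma(B_b)\|_\HS^2=o(n)$.

The third moment has nine more pairings than in the circular case. Each of them joins two factors at cyclic
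distance two, and so contains $\sum_aB_aB_b^\T B_a=\Gamma(B_b)$ or its transpose. The three other factors,
summed over the remaining index, have Hilbert--Schmidt norm at most $K\|B_b\|_\HS$. Since
$\sum_b\|B_b\|_\HS^2=O(n)$, these nine terms are $o(n)$ by the Cauchy--Schwarz inequality. So again
$\Tr\Gamma^3=o(n)$.

(c) \emph{Lemma \ref{moments}.} Factors of the same parity may now be paired. Each pair still contributes a
Fourier coefficient of $\nu_e$ at two differences of indices, and each index $i_h$ still occurs exactly
twice in the list of all differences. The differences thus form disjoint cycles, which are the vertices of
a connected graph as before. Orient each cycle arbitrarily. This replaces $\nu_e$ by its image under one of
the maps $(x,y)\mapsto(\pm x,\pm y)$, and $\psi_h(t)$ by $\psi_h(\pm t)$. Types (S) and (G) are preserved,
so Lemma \ref{graph} applies.

\emph{The general case.} It is enough to show that $s(Z_n+A_n)-f_n(\nu,A_n)\to0$ almost surely for every
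$(A_n)$, where $f_n$ refers to the real Gaussian field with the same spectral measure as $X$. We follow the
blocking and Lindeberg scheme of \cite{BMP}.

Approximate $\zeta_0$ in $L^2$ by a bounded centered function $\zeta_0'$ of finitely many $\varepsilon_k$.
By the ergodic theorem, the resulting change in $Z_n$ has $\limsup|\cdot|_2\le C\|\zeta_0-\zeta_0'\|_{L^2}$
almost surely. By the spectral theorem, $\nu$ changes by at most
$\|\zeta_0-\zeta_0'\|_{L^2}(\|\zeta_0\|_{L^2}+\|\zeta_0'\|_{L^2})$. So we may assume that $\zeta$ is bounded
and $\ell$-dependent for some $\ell$.

In the matrix of $\zeta$, and in its Gaussian counterpart, set to zero the rows and columns whose index
modulo $L$ lies in $[0,\ell)$. By \eqref{pert} this costs $O(\sqrt{\ell/L})$, surely for $\zeta$ and in
mean for its counterpart. What remains is a sum of $O(n^2)$ independent centered blocks of size at most
$L$. The third derivative of $s$ in a direction $B$ is at most $C\|B\|_\HS^3/N$. So replacing the blocks
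one at a time by their Gaussian counterparts changes $\EE s$ by $O(n^{-1/2})$ in total.

Finally, resampling one strip of $L$ rows changes $s$ by at most $4L/N$. By the bounded differences
inequality, $s-\EE[s\mid G]\to0$ almost surely. As a function of the matrix of $G$, $\EE[s\mid G]$
satisfies \eqref{pert}, so the proof of Lemma \ref{conc} gives $\EE[s\mid G]-\EE s\to0$ almost surely.
Letting $L\to\infty$ completes the proof.
\end{proof}

The measure in the proof of Theorem \ref{nolimit} is invariant under $\theta\mapsto-\theta$, which
complements all binary digits. So that example also exists among real fields.

\end{document}
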